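\documentclass{amsart}

\title{Higher Nash blowups of ordinary surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Note}[Th]{Notation}
\newtheorem*{MainTh}{Main Theorem}
\newtheorem*{Ques}{Question}
\newtheorem*{DefIntro}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\Nash}{Nash}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Spec}{Spec}
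\DeclareMathOperator{\gr}{gr}

\begin{document}

\begin{abstract}
We prove that a very general surface singularity of any given multiplicity in $\mathbb{A}^3$ is resolved by its $n$-th Nash blowup for every $n\geq 3$. Thus Yasuda's conjecture, which fails for the $A_3$-singularity, holds generically. The proof rests on a closed formula for these blowups in terms of Weierstrass points of the exceptional curve. We also treat all singularities obtained by contracting a smooth curve of genus $g$ and self-intersection at most $-(2g+1)$. Their Nash blowups of large order are smooth if $g\leq 2$. For $g\geq 3$ there is an arithmetic obstruction, and the Zilber--Pink conjecture for abelian varieties implies that it is the only one.
\end{abstract}

\maketitle

\section*{Introduction}

All varieties are defined over $\C$. The classical Nash blowup replaces a singular point by the limits of nearby tangent spaces. Oneto and Zatini \cite{OZ} and Yasuda \cite{Y} gave constructions which allow infinitesimal neighborhoods of any order in place of tangent spaces.

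\begin{DefIntro}[\cite{Y}]
Let $X$ be a variety of dimension $d$, and put $N:=\binom{n+d}{d}$. For a point $P$, let $P^{(n)}$ be the subscheme defined by $\fm_P^{n+1}$. The $n$-th Nash blowup $\Nash_n(X)$ is the closure in $X\times\Hilb_N(X)$ of the set of pairs $(P,[P^{(n)}])$ with $P$ smooth.
\end{DefIntro}

Iterated classical Nash blowups resolve surfaces if one normalizes at each step \cite{S}, but they fail in dimension four and higher \cite{CDLL}. Yasuda proposed to raise the order instead of iterating.

\begin{Ques}[\cite{Y}]
For which $X$ is $\Nash_n(X)$ smooth for all $n\gg 0$?
\end{Ques}

He conjectured that this holds for every $X$, and proved it for curves. Later work on normal singularities has concentrated on toric ones; see \cite{D}\cite{Ch}. Toh-yama \cite{T} disproved the conjecture by showing that every higher Nash blowup of the $A_3$-singularity is singular. That result does not tell us whether failure is the rule or the exception. We show that it is the exception among surface singularities of any fixed multiplicity in $\mathbb{A}^3$, and we locate the exceptions in a second large class.

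\begin{MainTh}
\leavevmode
\begin{enumerate}
\item Let $f_e$ be a very general form of degree $e\geq 2$ in three variables. Let $X\subset\mathbb{A}^3$ be any surface with equation $f_e+(\text{terms of higher degree})=0$. Then $\Nash_n(X)$ is smooth over a neighborhood of the origin for every $n\geq 3$.
\item Let $X$ be a normal surface with one singular point. Suppose that the exceptional locus of its minimal resolution is a smooth curve $C$ of genus $g$ with $e:=-C^2\geq 2g+1$. Let $L$ be the conormal bundle of $C$. Call $p\in C$ \emph{resonant} if
\[
H^0\bigl(C,L^j(-(je-g+3)p)\bigr)\neq 0\quad\text{for infinitely many } j>0.
\]
\begin{enumerate}
\item If $g\leq 1$, or if $L$ is very general in $\Pic^e(C)$, then $\Nash_n(X)$ is smooth for every $n\geq 3$. If $g=2$, it is smooth for all $n\gg0$.
\item If $C$ has a resonant point, then $\Nash_n(X)$ is singular for infinitely many $n$. This happens when $g\geq 3$ and $L(-ep)$ is a torsion line bundle for some $p$.
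\item Assume the Zilber--Pink conjecture for $\Jac(C)\times\Jac(C)$. If $C$ has no resonant point, then $\Nash_n(X)$ is smooth for all $n\gg0$.
\end{enumerate}
\end{enumerate}
\end{MainTh}

Only (2c) has a conjectural hypothesis. By Barroero and Dill \cite{BD}, the hypothesis holds when $\Jac(C)$ has no non-zero abelian subvariety defined over $\overline{\mathbb{Q}}$. It holds for every $C$ if one combines \cite{BD} with the recent preprint \cite{O}, whose proof we have not checked. Granting that preprint, (2b) and (2c) answer the Question for the whole class in (2).

We know of no earlier positive answer for a non-rational normal singularity. The resolutions we obtain are far from minimal: in positive genus, the number of their exceptional curves tends to infinity with $n$. Moreover, for a fixed curve $C$ of genus at least $3$, the bundles $L$ in (2a) and those in (2b) are both dense in $\Pic^e(C)$. Hence the answer to the Question is not determined by the topology of the singularity, and it is not a constructible condition in equisingular families.

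The proof begins with an exact description of $\Nash_n(X)$. It is the blowup of the minimal resolution along an explicit product of ideals, read off from the vanishing orders of the sections of all powers of $L$ (Theorem \ref{formula}). A simple Weierstrass point causes an ordinary point blowup. A sufficiently special one causes a singularity of type $A$, for particular values of $n$. It then remains to control the Weierstrass points of all the $L^j$ at once. For (1) we use a degeneration argument, and for (2) the group structure of the Jacobian.

A similar appearance of torsion points is known for F-blowups of simple elliptic singularities in positive characteristic \cite{HSY}. The Weierstrass points of plane curves which occur in (1) are the higher flexes studied in \cite{Cu}, and our degeneration is in the spirit of limit linear series \cite{EH}. The way we apply the Zilber--Pink conjecture follows the pattern of \cite{BH}\cite{BDK}.

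Section 1 establishes the formula. Section 2 derives criteria for smoothness from it and proves the two parts of the Main Theorem.

\section{A formula for higher Nash blowups}

\begin{Note}\label{setting}
Let $X$ be a surface with a unique singular point $o$, and let $(R,\fm)$ be the local ring at $o$. We call the singularity \emph{ordinary} if $\gr_\fm R$ is the homogeneous coordinate ring of a smooth connected projective curve $C$ of degree $e\geq 2$. We assume this throughout the section.
\begin{enumerate}
\item $\pi:Y\to X$ is the blowup of $o$. Its exceptional divisor is the smooth Cartier divisor $C$, so $Y$ is smooth. We write $\mathcal{I}_C$ and $\fn_p$ for the ideals in $\cO_Y$ of $C$ and of a point $p\in C$.
\item $L:=\cO_C(1)$ is the conormal bundle of $C$. Put $V_j:=\fm^j/\fm^{j+1}\subset H^0(C,L^j)$ and $h_j:=\dim V_j$. We have $h_1\geq 3$.
\item The \emph{orders} of $V_j$ at $p$ are the vanishing orders $a_{j,0}(p)<\cdots<a_{j,h_j-1}(p)$ of its non-zero elements. Put
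\[
\lambda_{j,i}(p):=a_{j,i}(p)-i,\qquad \mu_j(p):=\lambda_{j,h_j-1}(p).
\]
The $\lambda_{j,i}(p)$ are non-decreasing in $i$. Their sum is the \emph{weight} of $p$ for $V_j$, and equals the vanishing order of the Wronskian of $V_j$. A point of positive weight is a \emph{Weierstrass point} of $V_j$, and it is \emph{simple} if the weight is $1$.
\end{enumerate}
\end{Note}

Since $V_1$ has the orders $0$ and $1$ at every point, each order of $V_j$ is an order of $V_{j+1}$, and $V_j$ has the orders $0,\ldots,j$. We shall use the following condition.
\begin{itemize}
\item[$(*)$] For all $p\in C$ and $j\geq 0$, if $a$ is an order of $V_j$ at $p$, then $0,1,\ldots,a$ are orders of $V_{j+1}$ at $p$.
\end{itemize}

\begin{Lem}\label{star}
Condition $(*)$ holds in each of the following cases.
\begin{enumerate}
\item All Weierstrass points of all $V_j$ are simple.
\item $V_j=H^0(C,L^j)$ for all $j$, and $H^1(C,L)=0$.
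\end{enumerate}
\begin{proof}
(1) Let $a$ be the largest order of $V_j$. Then $a\leq h_j$. Since $V_1$ has two positive orders, $V_{j+1}$ has two orders larger than $a$, so $h_{j+1}\geq h_j+2$. Finally $V_{j+1}$ has the orders $0,\ldots,h_{j+1}-2$.

(2) We have $H^1(L(-p))=0$ because $L$ is globally generated and $H^1(L)=0$. A section of $L^j$ of order $a$ gives an injection $L(-p)\to L^{j+1}(-(a+1)p)$, which is surjective on $H^1$. Hence $H^0(L^{j+1})$ surjects onto the jets of order $a$ at $p$.
\end{proof}
\end{Lem}

\begin{Def}
The $n$-th \emph{Weierstrass ideal} of $Y$ is
\[
\cW_n:=\prod_{p\in C}\ \prod_{j\geq 1}\ \prod_{i=0}^{\min(n,h_j-1)}\Bigl(\fn_p^{\lambda_{j,i}(p)}+\mathcal{I}_C^{\,n+1-i}\Bigr).
\]
The factors with $j\geq n$ are trivial, and each $V_j$ has finitely many Weierstrass points. So the product is finite.
\end{Def}

\begin{Th}\label{formula}
Assume $(*)$, and let $n\geq 3$. Then $\Nash_n(X)$ is isomorphic over $X$ to the blowup of $Y$ along $\cW_n$.
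\end{Th}

For the rest of the section we fix $n\geq 3$ and assume $(*)$. Let $Y'$ be the closure of the graph of $P\mapsto[P^{(n)}]$ in $Y\times\Hilb_N(X)$. We first identify $Y'$ with the blowup along $\cW_n$, and then show that $Y'\to\Nash_n(X)$ is an isomorphism.

\subsection{The cokernel of principal parts}

Let $\mathcal{P}^n_X$ be the sheaf of principal parts of order $n$. By \cite{OZ} and \cite[Proposition 1.8, Corollary 1.9]{Y}, $\Nash_n(X)$ is the blowup of the fractional ideal $\bigwedge^N\mathcal{P}^n_X/\text{torsion}$. On it, the structure sheaf of the universal subscheme is the pullback of $\mathcal{P}^n_X$ modulo torsion. As $\mathcal{P}^n_Y$ is locally free of rank $N$, it follows that $Y'$ is the blowup of $Y$ along the ideal of maximal minors of $\pi^*\mathcal{P}^n_X\to\mathcal{P}^n_Y$. This is the Fitting ideal $\Fitt_0$ of the cokernel. We compute it in the completed local ring of a point $p\in C$.

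\begin{Note}\label{local}
Choose $x_0,x_1\in\fm$ such that $t:=x_0$ and $z:=x_1/x_0$ are local coordinates of $Y$ centered at $p$, with $C=(t=0)$.
\begin{enumerate}
\item $D:=\C[[z]]$, $\cO:=\C[[z,t]]$ and $\fn:=(z,t)\subset\cO$. Dividing by $x_0^j$, we regard $V_j$ as a subspace of $D$. The symbol $\tors$ denotes $D$-torsion.
\item The completed stalk of $\mathcal{P}^n_Y$ is $\mathcal{P}:=\cO[u,\delta]/(u,\delta)^{n+1}$. Put $T:=t+u$. A function $f(z,t)$ has principal part $f(z+\delta,T)$.
\item $A\subset\mathcal{P}$ is the $\cO$-span of the principal parts of the elements of $R$. It is an $\cO$-subalgebra. Put $Q:=\mathcal{P}/A$.
\item $N_k:=D[[T]][\delta]/(\delta^k)$. Let $B_k\subset N_k$ be the $D[[T]]$-span of the elements $f(z+\delta,T)$ with $f\in R$, and put $\Lambda_k:=N_k/B_k$.
\item For a finite-dimensional subspace $V\subset D$, put
\begin{align*}
\Lambda_k(V)&:=D[[\delta]]\Big/\Bigl((\delta^k)+\sum_{f\in V}D\,f(z+\delta)\Bigr),\\
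G(V)&:=\cO[[\delta]]\Big/\Bigl((t,\delta)^{n+1}+\sum_{f\in V}\cO\,f(z+\delta)\Bigr).
\end{align*}
\item $\rho$ denotes the truncation maps $\Lambda_k\to\Lambda_{k-1}$ and $\Lambda_k(V)\to\Lambda_{k-1}(V)$. Here $\Lambda_0=\Lambda_0(V)=0$.
\end{enumerate}
\end{Note}

Reducing modulo $z$, we see that $\Lambda_k(V)=0$ if and only if $V$ has the orders $0,\ldots,k-1$. Likewise, if all orders of $V$ are less than $k$, then $V\otimes D\to D[[\delta]]/(\delta^k)$ is a split injection and $\Lambda_k(V)$ is free.

\begin{Lem}\label{decomp}
\leavevmode
\begin{enumerate}
\item $A=\bigoplus_{b=0}^n u^bB_{n+1-b}$. Hence $Q=\bigoplus_{k=1}^{n+1}\Lambda_k$ as a $D$-module, and $t$ acts as $T-\rho$.
\item $G(V)=\bigoplus_{k=1}^{n+1}\Lambda_k(V)$ as a $D$-module, and $t$ acts as $\rho$.
\end{enumerate}
\begin{proof}
In the variables $z,T,u,\delta$ we have $\mathcal{P}=\bigoplus_b u^bN_{n+1-b}$. The algebra $A$ contains the principal part $T$ of $x_0$, and so contains $u$. Therefore $A$ is the span of the $f(z+\delta,T)$ over $D[[T]][u]$. This gives the decomposition in (1). Multiplication by $u$ is $\rho$, and $t=T-u$. For (2), expand in powers of $t$ in the same way.
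\end{proof}
\end{Lem}

The next lemma separates the contributions of the different $V_j$. It also shows that the terms of higher degree in the equations of $X$ play no role.

\begin{Lem}\label{torsion}
$Q$ is a finite $D$-module on which $t$ is nilpotent, and
\[
\tors Q\cong\bigoplus_{j\geq0}\tors G(V_j)
\]
as $\cO$-modules. Moreover $T^jN_k\subset B_k$ whenever $\Lambda_k(V_j)=0$.
\begin{proof}
We have $\Lambda_1=0$ and $\Lambda_1(V_j)=0$ for all $j$, so let $k\geq 2$. Let $m=m(k)$ be the largest $j$ with $\Lambda_k(V_j)\neq0$. Then $\Lambda_k(V_j)\neq 0$ exactly for $j\leq m$. If $j<m$, then by $(*)$ all orders of $V_j$ are less than $k$. Hence $V_j\otimes D\to D[[\delta]]/(\delta^k)$ is injective and $\Lambda_k(V_j)$ is free for $j<m$.

Let $F^j\Lambda_k$ be the image of $T^jN_k$. If $f\in\fm^j$ has class $\bar f\in V_j$, then
\[
f(z+\delta,T)\equiv T^j\bar f(z+\delta)\pmod{T^{j+1}}.
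\]
So $F^j\Lambda_k/F^{j+1}\Lambda_k$ is a quotient of $\Lambda_k(V_j)$. By Nakayama's lemma, $F^{m+1}\Lambda_k=0$. This proves the last assertion and the finiteness of $Q$. It also proves that $t$ is nilpotent, since $T$ and $\rho$ are commuting nilpotent operators.

We claim that $F^j\Lambda_k/F^{j+1}\Lambda_k=\Lambda_k(V_j)$ for $j\leq m$. Lift bases of $V_0,\ldots,V_m$ to $R$. Multiplication by $T$ comes from multiplication by $x_0\in R$, so the principal parts of these lifts span $B_k$ over $D$ modulo $T^{m+1}N_k$. Suppose that a $D$-linear combination of them lies in $T^jN_k$. By the injectivity noted above, the coefficients belonging to $V_0,\ldots,V_{j-1}$ vanish one after another. The leading term of the combination therefore comes from $V_j$, which proves the claim.

It follows that $F^m\Lambda_k=\Lambda_k(V_m)$ and that $\Lambda_k/F^m\Lambda_k$ is free. Thus
\[
\tors\Lambda_k=\tors\Lambda_k(V_m)=\bigoplus_j\tors\Lambda_k(V_j),
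\]
and $T$ kills this module. We have $m(k-1)\leq m(k)$, so $F^m\Lambda_{k-1}=\Lambda_{k-1}(V_m)$, both sides being zero if the inequality is strict. Hence the displayed identifications are compatible with $\rho$. By Lemma \ref{decomp}, they give the required isomorphism after the $k$-th summand is multiplied by $(-1)^k$.
\end{proof}
\end{Lem}

\begin{Lem}\label{fitting-split}
Let $M$ be an $\cO$-module which is finite of rank $c$ over $D$ and on which $t$ is nilpotent. Then $\Fitt_0(M)=t^c\Fitt_0(\tors M)$, and $\Fitt_0(\tors M)$ has finite colength.
\begin{proof}
The quotient $M/\tors M$ is free over $D$, and $t$ acts on it by a nilpotent matrix $\Theta$. As an $\cO$-module it is presented by the square matrix $t-\Theta$, which is injective and has determinant $t^c$. Hence $M$ has a block triangular presentation whose diagonal blocks are $t-\Theta$ and a presentation of $\tors M$. Taking maximal minors gives the equality. The last assertion holds because $\tors M$ has finite length.
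\end{proof}
\end{Lem}

\begin{Lem}\label{fitting}
Let $V\subset D$ have orders $a_0<\cdots<a_{h-1}$. Put $\lambda_i:=a_i-i$ and $h':=\min(h,n+1)$. Then
\[
\Fitt_0(\tors G(V))=\prod_{i=0}^{h'-1}\bigl(\fn^{\lambda_i}+(t^{n+1-i})\bigr).
\]
\begin{proof}
For $0\leq s\leq h'$ put
\[
w_s:=\sum_{i<s}\lambda_i,\qquad r_s:=\sum_{s\leq i<h'}(n+1-i),\qquad c:=\sum_{h'\leq i\leq n}(n+1-i).
\]
Since $\lambda_i$ is non-decreasing and $n+1-i$ is decreasing, the product in the statement equals $\mathfrak{b}:=\sum_s t^{r_s}\fn^{w_s}$. This ideal has finite colength. By Lemma \ref{fitting-split}, it suffices to prove $\Fitt_0(G(V))=t^c\mathfrak{b}$.

Choose a basis $f_0,\ldots,f_{h-1}$ of $V$ with orders $a_0,\ldots,a_{h-1}$. The module $G(V)$ is generated by $1,\delta,\ldots,\delta^n$, with relations $t^{n+1-m}\delta^m$ and $\sum_m f_i^{(m)}(z)\delta^m/m!$. Up to a constant, a maximal minor is given by a set $M=\{m_0<\cdots<m_{s-1}\}\subset\{0,\ldots,n\}$ and a set $I$ of $s$ indices. It is
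\[
\prod_{m\notin M}t^{n+1-m}\cdot\det\bigl(f_i^{(m)}\bigr)_{i\in I,\,m\in M}.
\]
The exponent of $t$ is $c+r_s+\sum_{i<s}(m_i-i)$, and $m_i\geq i$. The determinant has order at least $\sum_{i<s}(a_i-m_i)$ in $z$. So the minor lies in $t^{c+r_s}\fn^{w_s}$, and $\Fitt_0(G(V))\subset t^c\mathfrak{b}$.

For $I=M=\{0,\ldots,s-1\}$, the determinant is the Wronskian of $f_0,\ldots,f_{s-1}$, which has order exactly $w_s$. Hence $t^{c+r_s}z^{w_s}\in\Fitt_0(G(V))$. Now let $\kappa\in\C$, and consider the substitution
\[
z\mapsto z+\kappa t,\qquad \delta\mapsto\delta-\kappa t,\qquad t\mapsto t.
\]
It fixes each $f(z+\delta)$ and preserves $(t,\delta)^{n+1}$. So it induces a semilinear automorphism of $G(V)$, and $\Fitt_0(G(V))$ is invariant under $z\mapsto z+\kappa t$. The elements $t^{c+r_s}(z+\kappa t)^{w_s}$ generate $t^{c+r_s}\fn^{w_s}$. This gives the opposite inclusion.
\end{proof}
\end{Lem}

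\begin{Prop}\label{Yprime}
$Y'$ is the blowup of $Y$ along $\cW_n$.
\begin{proof}
Fitting ideals are multiplicative in direct sums. By Lemmas \ref{torsion}, \ref{fitting-split} and \ref{fitting}, $\Fitt_0(Q)$ is a power of $t$ times $\cW_n\cO$. This holds at every $p\in C$, so the two ideals on $Y$ differ by an invertible factor.
\end{proof}
\end{Prop}

\subsection{Proof of the formula}

It remains to recover a point of $C$ from a limit of fat points, both set-theoretically and to first order. Let $A'$ be the structure sheaf of the universal subscheme of $X\times Y'$. It is locally free over $Y'$. Over $\Spec\cO$, it is the pullback of $A$ modulo $t$-torsion.

\begin{Lem}\label{recover}
Keep Notation \ref{local}. Let $S$ be a local Artinian scheme, and let $S\to Y'$ be a morphism supported over $p$ such that $t=0$ on $S$. Write $A'_S$ for the pullback of $A'$, which is a quotient of $R\otimes\cO_S$.
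\begin{enumerate}
\item $(x_1-zx_0)^3x_0^{n-3}=0$ in $A'_S$. Here $x_0,x_1\in R$ and $z\in\cO_S$.
\item There is a homomorphism of $\cO_S$-algebras
\[
A'_S\to\cO_S[u,v]\big/\bigl((v^2)+(u,v)^{n+1}\bigr),\qquad x_0\mapsto u,\quad x_1\mapsto zu+v.
\]
\end{enumerate}
\begin{proof}
In $A$ we have $x_0=t+u$ and $x_1-zx_0=T\delta$. Put $v:=T\delta$.

(1) The space $V_2$ has the orders $0,1,2,3$. Indeed, if $2$ is an order of $V_1$, take products. Otherwise $V_1$ has an order at least $3$, and $(*)$ applies. Hence $T^2\delta^3\in B_4$ by Lemma \ref{torsion}, and $T^2\delta^3u^{n-3}\in A$ by Lemma \ref{decomp}. Since $\delta^3u^{n-2}=0$, we get
\[
v^3u^{n-3}=t\cdot T^2\delta^3u^{n-3}\in tA.
\]

(2) Every $f\in R$ is constant on $C$, so $\partial f/\partial z$ is divisible by $t$. Therefore the image of $A$ in $\mathcal{P}/(\delta^2)$ is the $\cO$-algebra generated by $u$ and $v$. As $T$ is a non-zero-divisor on $\mathcal{P}/(\delta^2)$, this image is $\cO[u,v]/((v^2)+(u,v)^{n+1})$. It is free over $\cO$, so its pullback to $Y'$ has no $t$-torsion and is a quotient of $A'$. Restrict to $S$.
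\end{proof}
\end{Lem}

\begin{proof}[Proof of Theorem \ref{formula}]
The morphism $\nu:Y'\to\Nash_n(X)$ is proper and birational, and it is an isomorphism away from $o$. By Proposition \ref{Yprime}, it suffices to show that $\nu$ is injective on points and on tangent vectors over $o$. Recall that $Y'$ is a closed subscheme of $Y\times\Hilb_N(X)$.

Suppose that two distinct points of $Y'$ give the same subscheme $Z$. They lie over distinct points $p_1,p_2\in C$. Choose $x_0$ and $x_1$ so that $x_0$ defines $C$ at both points, and $x_1/x_0$ is a local coordinate of $C$ at both, with values $c_1\neq c_2$. Lemma \ref{recover} (1) at $p_1$ gives $(x_1-c_1x_0)^3x_0^{n-3}=0$ in $\cO_Z$. The homomorphism of Lemma \ref{recover} (2) at $p_2$ sends this element to $((c_2-c_1)u+v)^3u^{n-3}\neq0$, a contradiction.

Next let $S=\Spec\C[\varepsilon]/(\varepsilon^2)\to Y'$ be a tangent vector killed by $\nu$. Then $t=0$ on $S$, and $A'_S=\cO_Z\otimes\cO_S$ is a constant family. Write $z=\kappa\varepsilon$ on $S$, and suppose $\kappa\neq0$. The coefficient of $\varepsilon$ in Lemma \ref{recover} (1) shows that $x_1^2x_0^{n-2}=0$ in $\cO_Z$, and hence in $A'_S$. But the image of this element under Lemma \ref{recover} (2) is $2\kappa\varepsilon vu^{n-1}\neq0$. So $\kappa=0$. The tangent vector is then zero in both $Y$ and $\Hilb_N(X)$, and therefore in $Y'$.
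\end{proof}

\section{Weierstrass points and smoothness}

\subsection{Smooth and singular points of $\Nash_n(X)$}

The factor of $\cW_n$ indexed by $(p,j,i)$ is the power $\fn_p^{\lambda_{j,i}(p)}$ unless $a_{j,i}(p)\geq n+2$. In the latter case we call the factor \emph{truncated}. A factor with $\lambda_{j,i}(p)\leq1$ is never truncated.

\begin{Prop}\label{criteria}
Let $X$ have an ordinary singularity satisfying $(*)$. Let $p\in C$ and $n\geq3$.
\begin{enumerate}
\item If no factor at $p$ is truncated, then $\Nash_n(X)$ is smooth over $p$.
\item Suppose that every truncated factor at $p$ equals $\fn_p^2+\mathcal{I}_C$, and that some factor is a positive power of $\fn_p$. Then $\Nash_n(X)$ is smooth over $p$.
\item If $\mu:=\mu_j(p)\geq3$ and $n=h_j+\mu-3$, then $\Nash_n(X)$ has a singular point of type $A_{\mu-2}$ over $p$.
\end{enumerate}
\begin{proof}
We apply Theorem \ref{formula}.

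(1) Near $p$, we blow up a power of $\fn_p$.

(2) The ideal is $\fn^w(z^2,t)^c$ with $w>0$. If $c>0$, its blowup is obtained by blowing up $p$, and then the point where the new curve meets the strict transform of $C$.

(3) The largest order of $V_j$ is $n+2$. Its factor is $\fn^\mu+(t^{\mu-1})$, and the other factors of $V_j$ are not truncated. By $(*)$, the $V_{j'}$ with $j'>j$ have the orders $0,\ldots,n$, so their factors are trivial. Since $V_j$ misses one of the orders $0,\ldots,h_j-1$, condition $(*)$ also shows that the $V_{j'}$ with $j'<j$ have all their orders below $h_j-1\leq n$. So their factors are not truncated. Thus the ideal is $\fn^w(\fn^\mu+(t^{\mu-1}))$ for some $w\geq0$.

The chart of the blowup belonging to the generator $z^{w+\mu}$ has coordinates $z$, $s:=t/z$ and $y:=t^{\mu-1}/z^\mu$. Its equation is $zy=s^{\mu-1}$.
\end{proof}
\end{Prop}

\begin{Cor}\label{simple}
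Let $X$ have an ordinary singularity, and suppose that all Weierstrass points of all $V_j$ are simple. Then, for every $n\geq3$, $\Nash_n(X)$ is the blowup of $Y$ at the reduced set of Weierstrass points of those $V_j$ with $h_j\leq n+1$. In particular it is smooth.
\begin{proof}
Condition $(*)$ holds by Lemma \ref{star} (1). The non-trivial factors of $\cW_n$ have $i=h_j-1\leq n$ and are equal to $\fn_p$.
\end{proof}
\end{Cor}

By the Pl\"ucker formula, the total weight of $V_j$ is $h_j\bigl(je+(h_j-1)(g-1)\bigr)$, where $g$ is the genus of $C$. So for $g\geq1$ the number of points blown up in Corollary \ref{simple} tends to infinity with $n$.

\subsection{Very general plane curves}

\begin{Prop}\label{plane}
Let $e\geq2$ and $j\geq1$. On a general plane curve of degree $e$, the linear system cut out by curves of degree $j$ has only simple Weierstrass points.
\end{Prop}

We argue by induction on $e$. For $e\leq3$ the system is complete and the genus is at most $1$, so the assertion follows from Riemann--Roch. From now on let $e\geq4$, and assume the proposition in degree $e-1$ for all $j$.

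We shall degenerate the curve to the union of a curve of degree $e-1$ and the line at infinity. Lemma \ref{limit} shows that the limit system has only simple Weierstrass points in the affine plane. Lemma \ref{escape} shows that the non-simple points, if there were any, could not all escape to infinity.

\begin{Note}
\leavevmode
\begin{enumerate}
\item $S_k\subset\C[x,y]$ is the space of polynomials of degree at most $k$, and $H_k$ is the space of forms of degree $k$. Put $h:=\dim S_j-\dim S_{j-e}$. For $p\in\mathbb{A}^2$, the translate $f_p$ of $f$ is defined by $f_p(q):=f(p+q)$.
\item For $(f',F)\in S_{e-1}\times H_e$, put $C':=(f'=0)\subset\mathbb{A}^2$. Let $M_d$ be the image of $S_d$ in the coordinate ring of $C'$.
\item Write $j=s(e-1)+k$ with $0\leq k\leq e-2$, and put $d:=j+s$. Let $W$ be the image of $\sum_{\sigma=0}^sF^\sigma S_{j-\sigma(e-1)}$ in the coordinate ring of $C'$.
\end{enumerate}
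\end{Note}

\begin{Lem}\label{limit}
For general $(f',F)$, the space $W$ has dimension $h$ and has only simple Weierstrass points on $C'$.
\begin{proof}
Fix a general $f'$. If $s=0$, then $W=M_j$ and we use the induction hypothesis. Let $s\geq1$.

Let $q_1,\ldots,q_{e-1}\in\C^2$ represent the points at infinity of $C'$. For $l\geq e-2$, evaluating forms of degree $l$ at the $q_i$ identifies $M_l/M_{l-1}$ with $\C^{e-1}$. We may assume $F(q_i)\neq0$. For $1\leq\sigma<s$, the space $F^\sigma H_{j-\sigma(e-1)}$ then surjects onto $M_{j+\sigma}/M_{j+\sigma-1}$. Hence
\[
W=M_{d-1}+F^sH_k,\qquad \dim W=\dim M_{d-1}+k+1.
\]
Using $(e-1)d+k=ej$, we obtain $\dim W=ej-\binom{e-1}{2}+1=h$. If $k=e-2$, then $W=M_d$ and we use the induction hypothesis again. So let $k<e-2$. Then $\dim M_{d-1}<h<\dim M_d$.

For $I\subset\{1,\ldots,e-1\}$ of cardinality $k+1$, let $M_I\subset M_d$ be the preimage of the coordinate subspace $\C^I$. Put $\tau_i:=F(q_i)^s$. These can be arbitrary non-zero numbers. We take Wronskians with respect to a nowhere vanishing vector field on $C'$. By the Cauchy--Binet formula, the Wronskian of $W$ is
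\[
\Phi(\tau,p)=\sum_I\gamma_I\Bigl(\prod_{i\in I}\tau_i\Bigr)\operatorname{Wr}(M_I)(p),
\]
where the $\gamma_I$ are non-zero Vandermonde determinants.

Fix $p\in C'$, and let $E$ be the $h$-dimensional space of jets of order $h-1$ at $p$. By the induction hypothesis, $M_{d-1}$ and $M_d$ have weight at most $1$ at $p$. So $M_{d-1}\to E$ is injective and $M_d\to E$ is surjective. Hence $\C^{e-1}$ surjects onto $E/M_{d-1}$, which has dimension $k+1$, and some $\C^I$ maps isomorphically. This means $\operatorname{Wr}(M_I)(p)\neq0$.

Thus, for every $p$, the polynomial $\Phi(\tau,p)$ in $\tau$ is non-zero. It has degree at most $1$ in each $\tau_i$, so it has no multiple factor. Therefore $\Phi$ defines a reduced divisor on $\mathbb{A}^{e-1}\times C'$. Its fiber over a general $\tau$ is reduced, as required.
\end{proof}
\end{Lem}

Let $U:=\{f\in S_e\mid f(0)=0\}$. Let $c_{\alpha\beta}$ be the coefficient of $x^\alpha y^\beta$, regarded as a variable of $x$-weight $\alpha$ and $y$-weight $\beta$.

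\begin{Lem}\label{escape}
Let $P$ be a non-zero polynomial on $U$ whose monomials all have degree $a$, $x$-weight $b$ and $y$-weight $b$, where $b<a$. For $f'\in S_{e-1}$ with $f'(0)=0$ and $F\in H_e$, write
\[
P(f'+\varepsilon F)=\varepsilon^\kappa P_\kappa(f',F)+O(\varepsilon^{\kappa+1}),\qquad P_\kappa\neq0.
\]
Then, for general $(f',F)\in S_{e-1}\times H_e$, the function $\varphi(p):=P_\kappa(f'_p,F)$ on the affine curve $C'$ is not identically zero and has a zero.
\begin{proof}
The first assertion follows from $P_\kappa\neq0$. Suppose that $\varphi$ has no zero for general $(f',F)$. The triples consisting of $f'$, $F$ and a point at infinity of $C'$ form an irreducible variety. So, for general $(f',F)$, the function $\varphi$ has the same order at all points at infinity. These orders add up to zero, and hence $\varphi$ is constant.

Its value is a rational function $\Pi(f',F)$ on $S_{e-1}\times H_e$. The pullback of $\Pi$ to the incidence variety $\{(f',F,p)\mid f'(p)=0\}$ is regular. That variety is faithfully flat over the locus where $f'$ is not constant, and the complement of this locus has codimension at least $2$. So $\Pi$ is a polynomial. By construction, it is invariant under translations of $f'$ with $F$ fixed.

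Expand $\Pi$ in the coefficients of $F$, and let $\Pi_0(f')$ be a non-zero coefficient. It is translation invariant and homogeneous of degree $a':=a-\kappa$. It has an $x$-weight $\omega_x$ and a $y$-weight $\omega_y$, and
\[
\omega_x+\omega_y=2b-e\kappa<2a'.
\]
Homogenize $f'$ with a third variable $w$. The $w$-weight of $\Pi_0$ is $\omega_w=(e-1)a'-\omega_x-\omega_y$. Invariance under $x\mapsto x+cw$ says that $\Pi_0$ is a highest weight vector for the group $SL_2$ acting on $x$ and $w$. Hence $\omega_x\geq\omega_w$. Similarly $\omega_y\geq\omega_w$. Since $e\geq4$, we get
\[
\omega_x+\omega_y\geq\tfrac{2}{3}(e-1)a'\geq2a',
\]
a contradiction.
\end{proof}
\end{Lem}

\begin{proof}[Proof of Proposition \ref{plane}]
Let $U^\circ\subset U$ be the open set where $df(0)\neq0$. Its complement has codimension $2$. For $f\in U^\circ$, consider the maps $S_j\to\C[x,y]/((f)+(x,y)^l)$. Let $\mathcal{B}\subset U^\circ$ be the closed set where the map for $l=h+1$ has rank less than $h$, or the map for $l=h-1$ has rank less than $h-1$. If $f$ is irreducible of degree $e$, then $f\in\mathcal{B}$ if and only if the origin has weight at least $2$.

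It suffices to prove that $\mathcal{B}$ has codimension at least $2$. Indeed, the pairs $(f,p)$ with $f_p\in\mathcal{B}$ then form a set of dimension less than $\dim S_e$. So a general curve has no non-simple Weierstrass point in $\mathbb{A}^2$, and three such charts cover $\mathbb{P}^2$.

An irreducible curve has only finitely many Weierstrass points. Translating a curve $y=\psi(x)$ with $\deg\psi=e$, we find an element $y-\psi(x)$ of $U^\circ\setminus\mathcal{B}$. Now suppose that $\mathcal{B}$ has a component of codimension $1$, with irreducible equation $P$. The connected group $\C^*\times GL_2$ preserves $\mathcal{B}$, so $P$ is a semi-invariant. Thus its monomials have a common degree $a>0$, and a common $x$-weight $b$ which equals their $y$-weight.

Since $P(y-\psi(x))\neq0$, some monomial of $P$ involves only $c_{01}$ and the $c_{\alpha0}$. In that monomial the exponent of $c_{01}$ is $b$, so $b\leq a$. If $b=a$, the monomial is $c_{01}^a$, whose $x$-weight is $0\neq b$. Hence $b<a$, and Lemma \ref{escape} applies.

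Take a general $(f',F)$, and let $C_\varepsilon$ be the curve $f'+\varepsilon F=0$. The total space of this family is smooth along $C_0=C'$. For $p\in C_\varepsilon$ we have
\[
(f'+\varepsilon F)_p=\bigl(f'_p+\varepsilon(F_p-F)\bigr)+\varepsilon F,
\]
and the first summand lies in $S_{e-1}$ and vanishes at the origin. So $\varepsilon^{-\kappa}P((f'+\varepsilon F)_p)$ is a regular function on the total space, and it restricts to $\varphi$ on $C'$. Let $p_0$ be a zero of $\varphi$. Since $\varphi$ is not identically zero, $p_0$ is a limit of zeros $p_\varepsilon\in C_\varepsilon$ with $\varepsilon\neq0$. The curves $C_\varepsilon$ are smooth and irreducible of degree $e$ for small $\varepsilon\neq0$, so the points $p_\varepsilon$ have weight at least $2$.

Choose $h$ polynomials in $\sum_\sigma F^\sigma S_{j-\sigma(e-1)}$ which restrict to a basis of $W$. On $C_\varepsilon$ we have $F=-f'/\varepsilon$. So for small $\varepsilon\neq0$ these polynomials restrict to elements of the image of $S_j$, and they form a basis of it. Their Wronskian vanishes to order at least $2$ at $p_\varepsilon$, and therefore at $p_0$. This contradicts Lemma \ref{limit}.
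\end{proof}

\begin{proof}[Proof of Main Theorem (1)]
The tangent cone of $X$ is the cone over the smooth plane curve $f_e=0$. So, after shrinking $X$, we have an ordinary singularity, and $V_j$ is cut out by curves of degree $j$. For very general $f_e$, Proposition \ref{plane} holds for all $j$ simultaneously. Apply Corollary \ref{simple}.
\end{proof}

\begin{Rem}
The precise form of Yasuda's conjecture for a surface asserts that $\Nash_n(X)$ is smooth at $[Z]$ whenever the square of the Jacobian ideal does not vanish on $Z$. For $e\geq3$ this square lies in $\fm^4$, while every $Z$ over $o$ is contained in $o^{(n)}$ \cite[Corollary 1.6]{Y}. So the assertion over $o$ is empty for $n\leq3$. Main Theorem (1) therefore proves the conjecture in its precise form for very general $f_e$ with $e\geq 3$.
\end{Rem}

\subsection{Exceptional curves of large degree}

Let $X$, $C$ and $L$ be as in Main Theorem (2), and put $J:=\Jac(C)$. Note that $e\geq2$, because $X$ is singular.

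\begin{Lem}
The singularity of $X$ is ordinary, with $V_j=H^0(C,L^j)$, and $(*)$ holds.
\begin{proof}
On the minimal resolution over $\Spec R$, put $F^j:=H^0(\cO(-jC))$. We have $H^1(C,L^j)=0$ for $j\geq1$. By the theorem on formal functions, $H^1(\cO(-jC))=0$ for $j\geq1$, so $F^j/F^{j+1}=H^0(C,L^j)$. Since $e\geq2g+1$, the bundle $L$ is very ample and its section ring is generated in degree $1$ \cite{M}. As $F^1=\fm$, we get $F^j=\fm^j+F^l$ for all $l>j$.

The divisor $-C$ is relatively ample, so $\bigoplus_jF^j$ is finitely generated and $F^l\subset\fm^j$ for $l\gg j$. Hence $F^j=\fm^j$, and the minimal resolution is the blowup of $\fm$. Condition $(*)$ follows from Lemma \ref{star} (2).
\end{proof}
\end{Lem}

For $j\geq1$ we have $h_j=je-g+1$. Therefore
\begin{equation}\label{mu}
\mu_j(p)\geq c\iff H^0\bigl(L^j(-(je-g+c)p)\bigr)\neq0,
\end{equation}
and the bundle on the right has degree $g-c$. In particular $\mu_j(p)\leq g$, and $p$ is resonant if and only if $\mu_j(p)\geq3$ for infinitely many $j$.

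The next lemma is essentially known; compare \cite{Co}.

\begin{Lem}\label{general-L}
If $g\leq1$, or if $L$ is very general in $\Pic^e(C)$, then all Weierstrass points of all $V_j$ are simple.
\begin{proof}
A point $p$ has weight at least $2$ for $V_j$ if and only if one of the bundles
\[
L^j(-(h_j+1)p),\qquad \omega_C\otimes L^{-j}((h_j-1)p)
\]
has a non-zero section. Both have degree $g-2$, so this is impossible for $g\leq1$. For $g\geq2$, as $p$ varies, it confines $L^j$ to a closed set of dimension at most $g-1$. The map $L\mapsto L^j$ is finite, so the excluded $L$ form a proper closed set for each $j$.
\end{proof}
\end{Lem}

We use the Zilber--Pink conjecture in the following form.
\begin{itemize}
\item[(ZP)] Let $A_0$ be an abelian subvariety of $J\times J$. Let $Z\subset A_0$ be an irreducible closed subvariety contained in no proper algebraic subgroup of $A_0$. Then the points of $Z$ which lie in algebraic subgroups of $A_0$ of codimension greater than $\dim Z$ are not Zariski dense in $Z$.
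\end{itemize}
This follows from the finiteness of the set of maximal atypical subvarieties, which is the main result of the preprint \cite{O} over $\overline{\mathbb{Q}}$. The reduction from $\C$ to $\overline{\mathbb{Q}}$ is \cite[Theorem 1.5]{BD}. Independently of \cite{O}, (ZP) holds if every abelian subvariety of $J\times J$ defined over $\overline{\mathbb{Q}}$ has dimension at most $4$ \cite[Corollary 1.7]{BD}.

\begin{Lem}\label{finite}
Assume that $g\leq2$ or that (ZP) holds. Then the set
\[
\Sigma:=\{\,p\in C\mid\mu_j(p)\geq2\text{ for some }j\geq1\,\}
\]
is finite.
\begin{proof}
For $g\leq1$ the set is empty, so let $g\geq2$. The map $\alpha:C\to J$ given by $p\mapsto L(-ep)$ is finite, and the differences of points of $\alpha(C)$ generate $J$. By \eqref{mu}, $\mu_j(p)\geq2$ means that
\[
j\alpha(p)=[\Delta-(g-2)p]
\]
for an effective divisor $\Delta$ of degree $g-2$.

If $g=2$, this says that $\alpha(p)$ is a torsion point. The curve $\alpha(C)$ is not a translate of an elliptic curve, so $\Sigma$ is finite by Raynaud's theorem \cite{R}.

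Let $g\geq3$, and suppose that $\Sigma$ is infinite. For each $p\in\Sigma$ choose $j(p)$ with $\mu_{j(p)}(p)\geq2$. Each value of $j(p)$ occurs only finitely often, because $V_j$ has finitely many Weierstrass points. The points $\zeta_p:=(\alpha(p),j(p)\alpha(p))$ lie in the image of
\[
C\times\operatorname{Sym}^{g-2}C\to J\times J,\qquad(p,\Delta)\mapsto\bigl(\alpha(p),[\Delta-(g-2)p]\bigr).
\]
Let $Z$ be a component of positive dimension of the Zariski closure of the $\zeta_p$. Then $\dim Z\leq g-1$, and the first projection of $Z$ is $\alpha(C)$.

Let $\tau+A_0$ be the smallest torsion coset containing $Z$, where $\tau$ has finite order $l$. The first projection $A_0\to J$ is surjective. Put $\phi_j(\xi,\eta):=\eta-j\xi$. Choose a linear section $\operatorname{Lie}J\to\operatorname{Lie}A_0$ of the first projection. Its composite with $d\phi_j$ is $\theta-j$, for a fixed endomorphism $\theta$ of $\operatorname{Lie}J$. So $\phi_j:A_0\to J$ is surjective for all but finitely many $j$.

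Discard the finitely many $p$ for which $j(p)$ is exceptional. For each remaining $\zeta_p\in Z$, the point $\zeta_p-\tau$ lies in the kernel of $l\phi_{j(p)}$ on $A_0$. This subgroup has codimension $g>\dim Z$. These points are dense in $Z-\tau$, which contradicts (ZP).
\end{proof}
\end{Lem}

\begin{proof}[Proof of Main Theorem (2)]
The first assertion of (a) follows from Lemma \ref{general-L} and Corollary \ref{simple}.

For (b), let $p$ be resonant. For infinitely many $j$ we have $\mu_j(p)\geq3$. Proposition \ref{criteria} (3) then gives a singular point on $\Nash_n(X)$ for $n=h_j+\mu_j(p)-3$, and these values of $n$ are unbounded. Suppose that $g\geq3$ and that $L(-ep)$ has finite order $l$. For every multiple $j$ of $l$ we have $L^j\cong\cO_C(jep)$, so $\mu_j(p)=g$. Thus $p$ is resonant, and $\Nash_{je-2}(X)$ has a point of type $A_{g-2}$.

We prove (c) together with the second assertion of (a). There are no resonant points when $g=2$. So in both cases no point is resonant, and $\Sigma$ is finite by Lemma \ref{finite}.

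At a point outside $\Sigma$ no factor is truncated, and Proposition \ref{criteria} (1) applies for every $n\geq3$. Let $p\in\Sigma$. Some $V_j$ has $p$ as a Weierstrass point, so for large $n$ it contributes a positive power of $\fn_p$. The finitely many $V_j$ with $\mu_j(p)\geq3$ contribute no truncated factor for large $n$. For all other $j$ we have $\lambda_{j,i}(p)\leq2$, so a truncated factor must be $\fn_p^2+\mathcal{I}_C$. By Proposition \ref{criteria} (2), $\Nash_n(X)$ is smooth over $p$ for large $n$. Since $\Sigma$ is finite, the proof is complete.
\end{proof}

\begin{Rem}
\leavevmode
\begin{enumerate}
\item For a simple elliptic singularity of degree $e\geq3$ and $n\geq3$, $\Nash_n(X)$ is the blowup of the minimal resolution at the points $p$ such that $L^j\cong\cO_C(jep)$ for some $j$ with $1\leq j\leq(n+1)/e$.
\item If $g\geq3$ and $J$ is simple, then $p$ is resonant if and only if $L(-ep)$ is torsion. Indeed, resonance puts infinitely many multiples of $\alpha(p)$ in a proper closed subset of $J$. By the Mordell--Lang theorem \cite{F}, this is impossible for a non-torsion point of a simple abelian variety.
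\item A truncated factor requires both $je\geq n+2$ and $H^1(L^j(-(n+1)p))\neq0$. Hence it requires $1\leq je-n-1\leq2g-2$. So for every $X$ in Main Theorem (2), $\Nash_n(X)$ is smooth whenever $n\geq3$ and $e$ divides $n+1$. In the resonant case, smooth and singular higher Nash blowups therefore both occur infinitely often.
\end{enumerate}
\end{Rem}

\end{document}
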